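# Minimax regret for continuous reinforcement learning: the role of value smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study episodic reinforcement learning when the optimal action-value function is $\beta$-smooth on a $d$-dimensional state–action space and the transitions are otherwise arbitrary. For every $\beta>0$, the minimax regret over $K$ episodes is $K^{(\beta+d)/(2\beta+d)}$, up to factors polynomial in the horizon and in $\log K$. The same upper bound holds when the optimal action values lie in the space of a Matérn kernel of smoothness $\beta$. The proof uses a two-scale contrast that cancels polynomials while remaining close to an average, so that errors do not compound over the horizon. Smoothness of the optimal values alone therefore yields the bandit exponent, without Bellman completeness.

**MSC2020 subject classifications:** Primary 90C40, 68T05; secondary 62G08, 62C20.

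## 1 Introduction

The optimal action-value function $Q^*$ of a Markov decision process (MDP) gives the best expected return after a given action in a given state. We consider learning to act on a $d$-dimensional continuum of states and actions, with performance measured by regret over $K$ episodes of $H$ steps. Known methods use discretization and local averaging [7, 16, 17] or regression on features and kernels [12, 20, 25, 27]. We ask how much a learner gains from smoothness of $Q^*$ itself.

For Lipschitz $Q^*$, Song and Sun [17] and Sinclair et al. [16] obtain regret of order $K^{(1+d)/(2+d)}$. For smoothness $\beta>1$, bandit problems give the lower bound $K^{(\beta+d)/(2\beta+d)}$ [9, 11]. The closest upper bound we know for Hölder classes, due to Maran et al. [13], has exponent $(\beta+2d)/(2\beta+2d)$. It also requires a completeness assumption: the Bellman operator must map bounded functions to $\beta$-smooth ones. This leaves two questions. Is the bandit exponent attainable? Can completeness be dropped without an exponential dependence on $H$? For linear classes of growing dimension, the second answer is negative [21, 23].

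We answer both questions affirmatively for every fixed $\beta$ and $d$, assuming smoothness only of $Q^*$. We also treat Matérn kernels. For these, Vakili and Olkhovskaya [20] report the bandit exponent under kernel assumptions on the rewards and transitions, and Vakili [19] later posed order-optimal regret in kernel MDPs as an open problem. Our bound attains this exponent whenever $Q^*$ lies in the kernel space.

The obstacle is error propagation. An average passes errors from one step to the previous step without amplification [7], but leaves a low-order bias. A polynomial fit removes that bias, but its signed weights can amplify errors at every step [18]. We combine the two through the stencil that Hou and Li [8] use for treatment effects under rough design; Dobriban et al. [5] give a related two-scale construction for variance estimation. The stencil contrasts two observations at distance $\ell$. It cancels polynomials using auxiliary observations at distance $r$, whose weights are only of order $\ell/r$. Those papers use the small weights to reduce bias. We also use them for stability: with $\ell/r$ near $1/H$, errors grow by a factor $1+O(1/H)$ per step. The main new step is to find such stencils along an adaptive sequence of points, which need not be well spread.

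Several other ingredients are borrowed. Amplification by $1+1/H$ is exploited in [10], and in [26] for linear value iteration with a simulator and given anchor points. Aggregation is used in [24] to avoid completeness in batch learning. Our batches come from [28], paired upper and lower value bounds appear in [4], and our determinant arguments are modelled on [1, 3].

Section 2 defines the model. Sections 3 and 4 treat Hölder and Sobolev values, and Section 5 lists the remaining questions. The proofs follow Section 5.

## 2 Setup

### 2.1 Model and parameter classes

**Model.** Let $\mathcal S$ be a metric space of states and $\mathcal A$ a compact metric space of actions. Let $\psi:\mathcal S\times\mathcal A\to[0,1]^d$ be known and continuous. The main example is $\mathcal S=[0,1]^{d_S}$ and $\mathcal A=[0,1]^{d_A}$, with $d=d_S+d_A$ and $\psi$ the identity.

At step $h$ of episode $k$, the learner sees $s_h^k$ and chooses $a_h^k$. The reward $R_h^k\in[0,1]$ and the next state are drawn from an unknown law depending only on $(h,s_h^k,a_h^k)$. Initial states may depend arbitrarily on the past. Write $z_h^k=\psi(s_h^k,a_h^k)$. The optimal values satisfy $V^*_{H+1}=0$ and
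$$
Q_h^*(s,a)=\mathbb E\{R_h+V_{h+1}^*(s_{h+1})\mid s_h=s,a_h=a\},\qquad V_h^*(s)=\max_aQ_h^*(s,a).
$$
We normalize so that $V_h^*\le1$; dividing all rewards by $H$ always achieves this. The usual measurability conventions are in force. The regret is
$$
\mathrm{Reg}_K=\mathbb E\sum_{k=1}^K\Big\{V_1^*(s_1^k)-\sum_{h=1}^HR_h^k\Big\}\le K .
$$
For an equicontinuous class $\mathcal F$ of functions on $[0,1]^d$, let $\mathcal M(\mathcal F)$ contain all such problems in which $Q_h^*=f_h\circ\psi$ with $f_h\in\mathcal F$ for every $h$.

**Local approximation.** Let $1/r$ be an integer, and partition $[0,1]^d$ into cubes of side $r$, called *coarse cells*. We use the following condition, with parameters $q\in\mathbb N_0$, $\kappa\in(0,1]$, $L_0\ge1$ and $\epsilon\ge0$.

**(A)** On each coarse cell $B$, every difference $v$ of two members of $\mathcal F$ can be written as $v=p+\rho$. Here $p$ is a polynomial of degree at most $q$, and for $z,z'\in B$,
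$$
|p(z)|\le L_0,\qquad|\rho(z)|\le\epsilon,\qquad|\rho(z)-\rho(z')|\le\epsilon\,(\|z-z'\|_\infty/r)^\kappa .
$$

### 2.2 Two smoothness settings: Hölder and Sobolev

**The Hölder class.** For $\beta>0$ and $L\ge1$, let $\Sigma(\beta,L)$ contain the functions whose derivatives up to order $\lceil\beta\rceil-1$ are bounded by $L$, and whose derivatives of that order are Hölder with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$.

**The Sobolev class.** Let $\mathcal W(\beta,L)$ be the ball of radius $L$ in the $L^2$ Sobolev space of order $\beta+d/2$ on the cube. Up to equivalence of norms, this is the reproducing kernel Hilbert space of the Matérn kernel of smoothness $\beta$.

## 3 Hölder values

We construct an algorithm under (A), bound its regret, and then give the lower bound.

### 3.1 Upper bound

**Stencil construction.** Let $\mathcal P$ be the space of polynomials of degree at most $q$, and put $D=\dim\mathcal P$. Set
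$$
\Gamma=2D^{1+D/2},\quad J=\lceil1+D\log_2(1+KL_0)\rceil,\quad\eta=\frac1{2HJ(\Gamma+D)},\quad\ell=r\eta^{1/\kappa}.
$$
The construction runs separately for each step $h$ and coarse cell $B$. A *visit* is an episode with $z_h^k\in B$. Number the visits $t=1,2,\dots$, and call their points $z_t$.

The visits are divided into consecutive *epochs*. Let $I_e$ be the set of visits preceding epoch $e$, and define a norm on $\mathcal P$ by
$$
\|p\|_e=L_0^{-1}\sup_B|p|+\sum_{j\in I_e}|p(z_j)| .
$$
Choose $p_1,\dots,p_D$ in its unit ball to maximize the absolute determinant of their coefficient matrix. Put $\lambda_e(z)=\sum_i|p_i(z)|$. The epoch ends with the first visit at which the sum of $\lambda_e(z_t)$ over the epoch exceeds $\Gamma$. That visit is called *terminal*.

Let $x_j=\{(1+\eta)^j-1\}/K$ for $j\ge0$. Two points of $B$ lie in the same *fine cell* of epoch $e$ if they give the same sign, in $\{-,0,+\}$, to each of the polynomials
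$$
p_i(z)\pm x_j\quad(i\le D,\ x_j\le L_0),\qquad z^{(m)}-j\ell\quad(m\le d,\ j\in\mathbb Z).
\tag{1}
$$
Here $z^{(m)}$ is the $m$th coordinate. A *cluster* consists of the nonterminal visits of one epoch that fall in one fine cell. A *window* is a run of consecutive members of a cluster. Members of a cluster play the role of the close pair, and $I_e$ supplies the auxiliary points.

**Algorithm.** Start from $\mathcal F_h^1=\{f\in\mathcal F:0\le f\circ\psi\le1\}$, and put $b=\{2\log(2H^2K^4)\}^{1/2}$. In episode $k$, proceed as follows.

1. Let $\overline f_h^k$ and $\underline f_h^k$ be the pointwise supremum and infimum of $\mathcal F_h^k$. At step $h$, choose an action maximizing $\overline f_h^k(\psi(s_h^k,\cdot))$.

2. After the episode, record
$$
\overline Y_h^k=R_h^k+\overline f_{h+1}^k(z_{h+1}^k),\qquad\underline Y_h^k=R_h^k+\underline f_{h+1}^k(z_{h+1}^k),
$$
where the second summands are zero for $h=H$.

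3. Let $\mathcal F_h^{k+1}$ contain those $f\in\mathcal F_h^1$ that satisfy, for every window $W$ observed so far at step $h$,
$$
\sum_{t\in W}\underline Y_t-b\sqrt{|W|}\ \le\ \sum_{t\in W}f(z_t)\ \le\ \sum_{t\in W}\overline Y_t+b\sqrt{|W|}.
\tag{2}
$$
If no function remains, use $\mathcal F_h^1$.

**Regret bound.** We first state the guarantee under (A).

**Theorem 3.1 (Regret under local approximation).** *Suppose (A) holds, and let $\Lambda=\log(3HKL_0)$. For every problem in $\mathcal M(\mathcal F)$, the algorithm satisfies*
$$
\mathrm{Reg}_K\le C\Lambda^{(3+d+d/\kappa)/2}\sqrt{H^{3+d/\kappa}\,r^{-d}K}+C\epsilon K,
$$
*where $C$ depends only on $(d,q,\kappa)$.*

**Theorem 3.2 (Hölder upper bound).** *Let $\kappa=\min(\beta,1)$. For a suitable $r$, and all $H,K\ge1$,*
$$
\sup_{\mathcal M(\Sigma(\beta,L))}\mathrm{Reg}_K\le C\{\log(3HKL)\}^{C}\,L^{\frac d{2\beta+d}}\,H^{\frac{(3+d/\kappa)\beta}{2\beta+d}}\,K^{\frac{\beta+d}{2\beta+d}},
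\tag{3}
$$
*where $C$ depends only on $(d,\beta)$.*

The power of $H$ in (3) is at most $\max(\beta,3/2)$ in every dimension.

**Remark 3.3 (Linear values).** If $Q_h^*=\theta_h^\top\psi$ with $\|\theta_h\|_1\le L$, then (A) holds with $r=q=\kappa=1$ and $\epsilon=0$. In fixed dimension, the regret is therefore at most $H^{(d+3)/2}\sqrt K$ up to logarithmic factors.

### 3.2 Lower bound

The lower bound adapts the standard bandit construction [2, 9, 11].

**Theorem 3.4 (Hölder lower bound).** *Let $\mathcal S=[0,1]^{d_S}$ and $\mathcal A=[0,1]^{d_A}$, with $d_S\ge0$, $d_A\ge1$ and $\psi$ the identity. For every $H$ and all sufficiently large $K$,*
$$
\inf_{\rm algorithms}\ \sup_{\mathcal M(\Sigma(\beta,L))}\mathrm{Reg}_K\ge c\,(HK)^{\frac{\beta+d}{2\beta+d}},
$$
*where $c>0$ depends only on $(d,\beta)$. The bound holds already for transitions that do not depend on the state or action.*

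Theorems 3.2 and 3.4 identify the minimax exponent of $K$, both with and without smoothness of the transitions.

## 4 Sobolev values

### 4.1 Upper bound

**Theorem 4.1 (Sobolev upper bound).** *The bound (3) holds over $\mathcal M(\mathcal W(\beta,L))$. One may take $\kappa=\min(\beta,1)$ if $\beta\ne1$, and any $\kappa\in(0,1)$ if $\beta=1$. The constant depends only on $(d,\beta,\kappa)$.*

This includes kernel MDPs with a Matérn kernel. Suppose that the mean rewards lie in $\mathcal W(\beta,L/2)$, and that so do the transition densities $z\mapsto P_h(s'\mid z)$ with respect to a probability measure on $\mathcal S$. Since $0\le V_{h+1}^*\le1$, the Bellman equation gives $Q_h^*\in\mathcal W(\beta,L)$.

### 4.2 Lower bound

**Theorem 4.2 (Sobolev lower bound).** *If $\mathcal S$ is a single point and $\mathcal A=[0,1]^d$, then the bound of Theorem 3.4 holds over $\mathcal M(\mathcal W(\beta,L))$.*

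For $H=1$, this is the rate of Scarlett et al. [15].

## 5 Discussion

For Hölder-smooth optimal values, arbitrary transitions cost nothing in the exponent of $K$ and at most a polynomial factor in $H$.

Our upper and lower powers of $H$ differ, and the exact power remains open. We do not address the question in [19] for arbitrary kernels, or the best Sobolev exponent for each split of $d$ between states and actions. The algorithm uses $\beta$ and $L$, and we make no claim of computational efficiency.

## Proofs

Until the end of the proof of Theorem 3.1, constants depend only on $(d,q,\kappa)$. Note that $J\le C\Lambda$, $b^2\le C\Lambda$ and $\eta^{-1}\le CH\Lambda$.

### The stencils

Lemmas 1 and 2 concern a fixed pair $(h,B)$. They hold for every sequence of at most $K$ visits.

In epoch $e$, every $p=\sum_ic_ip_i\in\mathcal P$ satisfies
$$
|c_i|\le\|p\|_e .
\tag{4}
$$
Indeed, replacing $p_i$ by $p/\|p\|_e$ multiplies the maximal determinant by $c_i/\|p\|_e$.

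**Lemma 1 (Counting).** *There are at most $J$ epochs and at most $n$ clusters, for a deterministic $n$ with $J\le n\le CH^{d/\kappa}\Lambda^{1+d+d/\kappa}$.*

*Proof.* Let $\mathcal D_e$ be the maximal absolute determinant in epoch $e$. When the epoch ends, some basis element, say $p_1$, satisfies $\sum_t|p_1(z_t)|>\Gamma/D=2D^{D/2}$, with the sum over that epoch. Over the same visits define
$$
\Phi(p)=\sum_t\operatorname{sign}\{p_1(z_t)\}\,p(z_t).
$$
Then $|\Phi(p)|\le\|p\|_{e+1}$ and $\Phi(p_1)>2D^{D/2}$.

Write the next basis as $p_j'=\sum_ic_{ji}p_i$. By (4), $|c_{ji}|\le\|p_j'\|_e\le\|p_j'\|_{e+1}\le1$. Replace the first column of $(c_{ji})$ by the column with entries $\Phi(p_j')/\Phi(p_1)$. This adds a combination of the other columns, so the determinant is unchanged. Hadamard's inequality gives
$$
\mathcal D_{e+1}/\mathcal D_e\le D^{D/2}/\Phi(p_1)\le1/2 .
$$
On the other hand, $\|p\|_e\le(1+KL_0)\|p\|_1$, so $\mathcal D_e\ge(1+KL_0)^{-D}\mathcal D_1$. Hence $e\le J$.

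At most $C(\Lambda/\eta+\eta^{-1/\kappa})\le C\Lambda(H\Lambda)^{1/\kappa}$ of the polynomials in (1) have nonconstant sign on $B$. We use the sign-pattern bound [14, 22]: any $m\ge1$ real polynomials of degree at most $q'$ in $d$ variables realize at most $C(d,q')m^d$ vectors in $\{-,0,+\}^m$. Applying it in each epoch bounds the number of clusters. ∎

For a nonterminal visit $t$ of epoch $e$, put $\omega_t=\lambda_e(z_t)+D/K$.

**Lemma 2 (Two-scale contrast).** *Let $v=p+\rho$ be as in (A). If $t$ and $t'$ belong to the same cluster of epoch $e$, then*
$$
|v(z_t)-v(z_{t'})|\le\eta\omega_t\|p\|_e+\eta\epsilon .
\tag{5}
$$
*Moreover, summing over the nonterminal visits of all epochs,*
$$
\sum_t\eta\omega_t\le\frac1{2H}.
\tag{6}
$$

*Proof.* Since $\|p_i\|_e\le1$, we have $|p_i|\le L_0$ on $B$. The values $p_i(z_t)$ and $p_i(z_{t'})$ therefore lie in a common interval $[x_j,x_{j+1}]$ or $[-x_{j+1},-x_j]$. As $x_{j+1}-x_j=\eta(x_j+1/K)$,
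$$
|p_i(z_t)-p_i(z_{t'})|\le\eta\{|p_i(z_t)|+1/K\}.
$$
Together with (4), this gives $|p(z_t)-p(z_{t'})|\le\eta\omega_t\|p\|_e$. Also $\|z_t-z_{t'}\|_\infty\le\ell$, so (A) gives $|\rho(z_t)-\rho(z_{t'})|\le\eta\epsilon$. This proves (5).

By the stopping rule, the $\omega_t$ sum to at most $\Gamma+D$ in each epoch. Lemma 1 and the definition of $\eta$ give (6). ∎

The polynomial part of (5) is the dual form of a stencil. By the Hahn–Banach theorem, there are weights $|w_j|\le\eta\omega_t$ such that $p(z_t)-p(z_{t'})-\sum_{j\in I_e}w_jp(z_j)$ is at most $\eta\omega_tL_0^{-1}\sup_B|p|$ in absolute value, for all $p\in\mathcal P$. Inequality (6) bounds the total auxiliary weight that one observation receives during the whole run.

### Validity of the confidence sets

Define the unobserved labels and the action gaps by
$$
Y_h^k=R_h^k+V_{h+1}^*(s_{h+1}^k),\qquad\Delta_h^k=V_h^*(s_h^k)-f_h(z_h^k).
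$$

**Lemma 3 (Validity).** *With probability at least $1-1/(HK)$, every window at every step $h$ satisfies*
$$
\Big|\sum_{t\in W}\{Y_t-f_h(z_t)\}\Big|\le b\sqrt{|W|}.
\tag{7}
$$
*On this event, for all $h$ and $k$, the set $\mathcal F_h^k$ contains $f_h$, and*
$$
\underline f_h^k(z_h^k)\le f_h(z_h^k)\le V_h^*(s_h^k)\le\overline f_h^k(z_h^k).
\tag{8}
$$
*In particular, $\underline Y_h^k\le Y_h^k\le\overline Y_h^k$.*

*Proof.* Fix $h$. Given the history up to the choice of $a_h^k$, the variable $Y_h^k\in[0,2]$ has mean $f_h(z_h^k)$. Number the clusters at step $h$ in order of first appearance. The cluster of episode $k$, and its rank within that cluster, are determined by the same history.

Fix a cluster number and two ranks $i\le j$. The sum of $Y_t-f_h(z_t)$ over those ranks is a martingale with predictable selection and at most $j-i+1$ selected terms. By the Azuma–Hoeffding inequality, its absolute value exceeds $b\sqrt{j-i+1}$ with probability at most $2\exp(-b^2/2)$. A union bound over at most $HK^3$ choices proves (7).

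Now use induction on $k$. If $f_h\in\mathcal F_h^k$ for all $h$, the greedy choice of action gives (8), and hence the bounds on $Y_h^k$. These bounds for episodes $1,\dots,k$, together with (7), show that $f_h$ satisfies (2). Thus $f_h\in\mathcal F_h^{k+1}$. ∎

### Propagation through one step

Work on the event of Lemma 3. Fix $(h,B)$, and let $T$ be its total number of visits. For a visit $t$ occurring in episode $k$, define
$$
u_t^+=\overline f_h^k(z_t)-f_h(z_t),\qquad u_t^-=f_h(z_t)-\underline f_h^k(z_t),
$$
$$
\gamma_t^+=\overline Y_t-Y_t,\qquad\gamma_t^-=Y_t-\underline Y_t .
$$
These quantities are nonnegative, and $u_t^\pm\le1$. Put $G=\sum_{t\le T}(\gamma_t^++\gamma_t^-)$.

**Lemma 4 (One-step bound).** *For each sign,*
$$
\sum_{t\le T}u_t^\pm\le\sum_{t\le T}\gamma_t^\pm+\frac{2G}H+C\Big(\Lambda\sqrt{HnT}+Hn+\frac{\epsilon T}H\Big).
$$

*Proof.* Consider a visit $t$ in epoch $e$ and episode $k$. Take any $f\in\mathcal F_h^k$, and write $v=f-f_h=p+\rho$ as in (A). Then $|v|\le1$ at all visited points. By (2) and (7), every window $W$ preceding $t$ satisfies
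$$
\pm\sum_{j\in W}v(z_j)\le\sum_{j\in W}\gamma_j^\pm+2b\sqrt{|W|}.
\tag{9}
$$

*Step 1: the auxiliary points.* Let $j$ belong to a cluster $\mathcal C$ of an earlier epoch. Average (5) over $\mathcal C$. Since the norms increase with the epoch,
$$
|v(z_j)|\le\frac1{|\mathcal C|}\Big|\sum_{i\in\mathcal C}v(z_i)\Big|+\eta\omega_j\|p\|_e+\eta\epsilon .
$$
Sum over all such $j$, using (9) with $W=\mathcal C$, the Cauchy–Schwarz inequality and (6). Terminal visits contribute at most $J$. We obtain
$$
\sum_{j\in I_e}|v(z_j)|\le J+G+2b\sqrt{nT}+\tfrac12\|p\|_e+\epsilon T .
$$
Condition (A) gives $\|p\|_e\le1+\epsilon T+\sum_{j\in I_e}|v(z_j)|$. Combining the two inequalities yields
$$
\|p\|_e\le2\Xi,\qquad\Xi=1+J+2\epsilon T+G+2b\sqrt{nT}.
\tag{10}
$$
The bound $\Xi$ does not depend on $t$ or $f$.

*Step 2: the close points.* Divide each cluster into consecutive batches of sizes $m_1=H$ and $m_{i+1}=\lfloor(1+1/H)m_i\rfloor$. The last batch may be incomplete. Since $m_i\ge H$, we have $m_{i+1}\ge\{1+1/(2H)\}m_i$. A cluster therefore has at most $CH\Lambda$ batches.

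Suppose $t$ lies in batch $i+1$ of its cluster, and let $W$ be batch $i$. Average (5) over $t'\in W$, apply (9) and (10), and take the supremum over $f$. This gives
$$
u_t^\pm\le\frac1{m_i}\sum_{j\in W}\gamma_j^\pm+\frac{2b}{\sqrt{m_i}}+2\eta\omega_t\Xi+\eta\epsilon .
\tag{11}
$$

*Step 3: summation.* Each complete batch of size $m_i$ is used in (11) by at most $(1+1/H)m_i$ visits. The first terms of (11) thus sum to at most
$$
(1+1/H)\sum_t\gamma_t^\pm\le\sum_t\gamma_t^\pm+G/H .
$$
There are at most $CH\Lambda n$ complete batches, of total size at most $T$. By Cauchy–Schwarz, the second terms sum to at most $Cb\sqrt{H\Lambda nT}$. By (6), the third terms sum to at most $\Xi/H$. The fourth terms sum to at most $\epsilon T/H$.

First batches and terminal visits contribute at most $Hn+J$. Substituting the value of $\Xi$ completes the proof. ∎

### Proof of Theorem 3.1

Work on the event of Lemma 3, and put $N=nr^{-d}$. Let $U_h^\pm$ be the sum of $u^\pm$ over all episodes at step $h$. Set $G_h=U_h^++U_h^-$ and $\Delta_h=\sum_k\Delta_h^k$. All these quantities are taken to be zero at step $H+1$.

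Within each episode, the label errors at step $h$ are determined by the errors at step $h+1$:
$$
\gamma_h^{k,\pm}=u_{h+1}^{k,\pm}\mp\Delta_{h+1}^k .
$$
Summing Lemma 4 over coarse cells and applying Cauchy–Schwarz gives
$$
U_h^\pm\le U_{h+1}^\pm\mp\Delta_{h+1}+\frac2HG_{h+1}+\mathcal E,\qquad\mathcal E=C\Big(\Lambda\sqrt{HNK}+HN+\frac{\epsilon K}H\Big).
\tag{12}
$$
Adding the two signs gives $G_h\le(1+4/H)G_{h+1}+2\mathcal E$. Hence $G_h\le2\exp(4)H\mathcal E$ for every $h$.

Now sum the upper-sign inequality in (12) over $h$. Since $\Delta_1\le U_1^+$ by (8),
$$
\sum_{h=1}^H\Delta_h\le U_1^++\sum_{h=2}^H\Delta_h\le CH\mathcal E .
$$
Telescoping the Bellman equations gives $\mathrm{Reg}_K=\mathbb E\sum_h\Delta_h$. Outside the event of Lemma 3, this sum is at most $HK$. Therefore
$$
\mathrm{Reg}_K\le C\big(\Lambda\sqrt{H^3NK}+H^2N+\epsilon K\big)+1 .
$$
If $H^3N\le K$, the first term dominates both $H^2N$ and $1$. Otherwise $\Lambda\sqrt{H^3NK}\ge K\ge\mathrm{Reg}_K$. In both cases, the bound on $n$ in Lemma 1 proves the theorem. ∎

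### Proofs of Theorems 3.2 and 4.1

We verify (A), for every $r$, with $L_0=CL$ and $\epsilon=CLr^\beta$.

For the Hölder class, let $p$ be the Taylor polynomial of $v$ of degree $\lceil\beta\rceil-1$ at the center of $B$. Taylor's theorem gives $|p|\le CL$ and $|\rho|\le CLr^\beta$. If $\beta>1$, it also gives $\|\nabla\rho\|\le CLr^{\beta-1}$. If $\beta\le1$, then $\rho$ has the same Hölder seminorm as $v$. This proves (A) with $\kappa=\min(\beta,1)$.

For the Sobolev class, let $\sigma=\beta+d/2$. We use the Bramble–Hilbert lemma [6]: on the unit cube, for every real $\sigma>0$, a function is within $C$ times its order-$\sigma$ seminorm of a polynomial of degree at most $\lceil\sigma\rceil-1$, in the order-$\sigma$ Sobolev norm. Rescaling $B$ to the unit cube multiplies the seminorm of $v$ by $r^\beta$. For the stated values of $\kappa$, the Sobolev space embeds in $C^{0,\kappa}$. This gives both bounds on $\rho$, and then $|p|\le|v|+|\rho|\le CL$.

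Put $P=H^{3+d/\kappa}$, and take $1/r=\lceil(L^2K/P)^{1/(2\beta+d)}\rceil$. If $L^2K\ge P$, both terms in Theorem 3.1 are, apart from logarithms, at most a constant times
$$
LK\{P/(L^2K)\}^{\beta/(2\beta+d)}.
$$
This is (3). If $L^2K<P$, the displayed quantity exceeds $K$, so (3) is immediate. ∎

### Proofs of Theorems 3.4 and 4.2

Fix a smooth function $\phi$ supported in $(-1/2,1/2)^d$, with $0\le\phi\le\phi(0)=1$. For a small constant $c_0\le1/8$, set
$$
M=\lceil(HK)^{1/(2\beta+d)}\rceil,\qquad\alpha=c_0M^{-\beta},\qquad n_0=\lfloor K/M^{d_S}\rfloor,\qquad m=M^{d_A}.
$$
For large $K$, we have $m\ge2$, $n_0\ge1$ and $\alpha\le1/(4H)$.

Divide the state and action spaces into cubes of side $1/M$. Draw all states, including the initial ones, independently and uniformly from the centers of the state cubes. For each step $h$ and state cube $i$, choose one of the $m$ action cubes independently and uniformly. Let $\zeta_{h,i}$ be the center of the resulting product cube. The reward at step $h$ is Bernoulli with mean
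$$
\frac1{4H}+\alpha\sum_i\phi\{M(z-\zeta_{h,i})\}.
$$
Each $Q_h^*$ equals this function plus a constant, and is at most $1/2$. The bumps have disjoint supports, so $Q_h^*\in\Sigma(\beta,1)$ when $c_0$ is small. If $d_S=0$, there is only one bump per step. Its Sobolev norm is at most $C\alpha M^\beta=Cc_0$, so $Q_h^*\in\mathcal W(\beta,1)$ as well.

Fix $(h,i)$. Condition on all states and on the positions of all other bumps. Let $n'$ be the smaller of $n_0$ and the number of visits to center $i$ at step $h$. Among the first $n'$ such visits, let $N_a$ count those whose action lies in cube $a$.

Consider the history up to the last of these visits. Write $\mathbb P_a$ for its law when the bump is in cube $a$, and $\mathbb P_0$ for its law when the bump is removed. All reward means lie in $[1/(4H),1/(2H)]$. The chain rule and the bound $\mathrm{KL}(\mathrm{Ber}(x),\mathrm{Ber}(y))\le(x-y)^2/\{y(1-y)\}$ give
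$$
\mathrm{KL}(\mathbb P_0,\mathbb P_a)\le8H\alpha^2\,\mathbb E_0N_a .
$$
Since $H\alpha^2n_0/m\le c_0^2$, the inequalities of Pinsker and Jensen yield
$$
\frac1m\sum_a\mathbb E_aN_a\le\frac{n'}m+2\alpha n'\sqrt{Hn_0/m}\le\frac34n'.
$$
Every visit whose action misses the chosen cube has gap $\alpha$. The number of visits to center $i$ at step $h$ is binomial with mean at least the integer $n_0$. It is therefore at least $n_0$ with probability at least $1/2$, so $\mathbb En'\ge n_0/2$.

Summing over $(h,i)$, the regret averaged over the bump positions is at least
$$
HM^{d_S}\alpha n_0/8\ \ge\ \alpha HK/16\ \ge\ c\,(HK)^{(\beta+d)/(2\beta+d)} .\qquad∎
$$

## References

1. Y. Abbasi-Yadkori, D. Pál and C. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.
2. P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* 32, 2002.
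3. B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74, 2008.
4. C. Dann, L. Li, W. Wei and E. Brunskill. Policy certificates: towards accountable reinforcement learning. *ICML*, 2019.
5. E. Dobriban, R. Mukherjee, J. M. Robins and Z. Wang. Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach. arXiv:2609.08783, 2026.
6. T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34, 1980.
7. G. J. Gordon. Stable function approximation in dynamic programming. *ICML*, 1995.
8. Y. Hou and Z. Li. Minimax rates for pointwise CATE estimation: the role of design smoothness. arXiv:2610.18623, 2026.
9. Y. Hu, N. Kallus and X. Mao. Smooth contextual bandits: bridging the parametric and nondifferentiable regret regimes. *Oper. Res.* 70, 2022.
10. C. Jin, Z. Allen-Zhu, S. Bubeck and M. I. Jordan. Is Q-learning provably efficient? *NeurIPS*, 2018.
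11. Y. Liu, Y. Wang and A. Singh. Smooth bandit optimization: generalization to Hölder space. *AISTATS*, 2021.
12. D. Maran, A. M. Metelli, M. Papini and M. Restelli. No-regret reinforcement learning in smooth MDPs. *ICML*, 2024.
13. D. Maran, A. M. Metelli, M. Papini and M. Restelli. Local linearity: the key for no-regret reinforcement learning in continuous MDPs. *NeurIPS*, 2024.
14. R. Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris* 316, 1993.
15. J. Scarlett, I. Bogunovic and V. Cevher. Lower bounds on regret for noisy Gaussian process bandit optimization. *COLT*, 2017.
16. S. R. Sinclair, S. Banerjee and C. L. Yu. Adaptive discretization for episodic reinforcement learning in metric spaces. *Proc. ACM Meas. Anal. Comput. Syst.* 3, 2019.
17. Z. Song and W. Sun. Efficient model-free reinforcement learning in metric spaces. arXiv:1905.00475, 2019.
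18. J. N. Tsitsiklis and B. Van Roy. Feature-based methods for large scale dynamic programming. *Mach. Learn.* 22, 1996.
19. S. Vakili. Open problem: order optimal regret bounds for kernel-based reinforcement learning. *COLT*, 2024.
20. S. Vakili and J. Olkhovskaya. Kernelized reinforcement learning with order optimal regret bounds. *NeurIPS*, 2023.
21. Y. Wang, R. Wang and S. M. Kakade. An exponential lower bound for linearly realizable MDP with constant suboptimality gap. *NeurIPS*, 2021.
22. H. E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133, 1968.
23. G. Weisz, P. Amortila and C. Szepesvári. Exponential lower bounds for planning in MDPs with linearly-realizable optimal action-value functions. *ALT*, 2021.
24. T. Xie and N. Jiang. Batch value-function approximation with only realizability. *ICML*, 2021.
25. Z. Yang, C. Jin, Z. Wang, M. Wang and M. I. Jordan. Provably efficient reinforcement learning with kernel and neural function approximations. *NeurIPS*, 2020.
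26. A. Zanette, A. Lazaric, M. J. Kochenderfer and E. Brunskill. Limiting extrapolation in linear approximate value iteration. *NeurIPS*, 2019.
27. A. Zanette, A. Lazaric, M. J. Kochenderfer and E. Brunskill. Learning near optimal policies with low inherent Bellman error. *ICML*, 2020.
28. Z. Zhang, Y. Zhou and X. Ji. Almost optimal model-free reinforcement learning via reference-advantage decomposition. *NeurIPS*, 2020.
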